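\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[compress]{cite}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bb}{\ensuremath{\beta\beta_{0\nu}}}
\newcommand{\bbt}{\ensuremath{\beta\beta_{2\nu}}}
\newcommand{\mbb}{m_{\beta\beta}}
\newcommand{\Mo}{\ensuremath{{}^{100}\mathrm{Mo}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Th}{T^{0\nu}_{1/2}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{\textbf{Neutrinoless Double-Beta Decay: a Lower Bound on the Rate
for All Majorana Phases}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a normal neutrino mass spectrum the effective Majorana mass can vanish,
and the standard theory gives no lower bound on the rate of neutrinoless
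double-$\beta$ decay. The known terms cubic in the neutrino masses, taken at
fixed electron energies, only displace the zero. We show that the zero
disappears when the dependence of the amplitude on the electron energies is
kept. For any number of neutrinos, the rate vanishes only if the
lepton-number-violating propagator of the electron neutrino vanishes
identically, even in the presence of short-range contributions. For three
neutrinos we derive a lower bound on the rate which holds for all Majorana
phases and is attained at the lower edge of the cancellation region. Its
leading term is fixed by the oscillation parameters and by the amplitude of
two-neutrino double-$\beta$ decay, and does not contain the neutrinoless
nuclear matrix element. For \Mo, with single-state dominance, the longest
possible half-life is about $3\times10^{63}$~y. This is far beyond
experimental reach, but it provides a quantitative converse of the black-box
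theorem.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s1}

Oscillation experiments have shown that neutrinos are massive and mixed, but
they cannot tell whether neutrinos are Dirac or Majorana particles. The most
sensitive test is the search for neutrinoless double-$\beta$ decay,
\begin{equation}
\bb:\quad (A,Z)\to(A,Z+2)+2e^- .
\end{equation}
According to the black-box theorem \cite{SV}, whose quantitative content was
examined in Ref.~\cite{DLM}, this decay implies a Majorana neutrino mass. The
subject of this paper is the opposite implication. If neutrinos are Majorana
particles, must a given nucleus undergo \bb\ decay, and how slow can the decay
be?

The standard theory, presented in the review of Bilenky and Giunti \cite{BG},
gives
\begin{equation}
(\Th)^{-1}=G^{0\nu}\,|M^{0\nu}|^2\,|\mbb|^2 ,
\qquad
\mbb=\sum_i z_i ,
\qquad
z_i=U_{ei}^2\,m_i ,
\label{std}
\end{equation}
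where $G^{0\nu}$ is the phase-space factor, $M^{0\nu}$ is the nuclear matrix
element (NME), $U$ is the mixing matrix and $m_i$ are the neutrino masses. For
an inverted spectrum $|\mbb|$ is bounded from below. For a normal spectrum
with a lightest mass of about $2$--$7$~meV the three terms can cancel
\cite{Vissani,Xing,BG}. This region persists in the latest analyses
\cite{Ge,PP26}, and the normal spectrum is the one preferred by recent data
\cite{JUNO}. Thus Eq.~(\ref{std}) allows an infinite half-life for Majorana
neutrinos.

Several authors have considered what happens in this region. Hirsch,
Kovalenko and Schmidt argued that no symmetry compatible with the oscillation
data protects $\mbb=0$ \cite{HKS}. Pascoli and Petcov pointed out that at
$\mbb=0$ the decay still proceeds through a term proportional to
$\sum_iU_{ei}^2m_i^3$ \cite{PP08}. In a study of sterile neutrinos, Dekens et
al.\ found that this term is enhanced by the exchange of ``ultrasoft''
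neutrinos and behaves as $m_i^3\ln m_i$ \cite{Dekens}. The ultrasoft amplitude
involves the same nuclear transitions as two-neutrino double-$\beta$ (\bbt)
decay \cite{CDMW}, and in Ref.~\cite{Dekens} it was evaluated at equal electron
energies. These results do not give a lower bound on the rate. If the NME is a
number $M^{0\nu}(m_i)$, the equation $\sum_iz_iM^{0\nu}(m_i)=0$ is again the
condition for closing a triangle, and it is solved by slightly different
phases. Dery, Gori, Grossman and Ligeti obtained a no-lose theorem by combining
\bb\ decay with lepton-number-violating processes involving muons \cite{Dery}.
Their bound on $|\mbb|+|m_{\mu e}|$ is lost when the oscillation parameters are
varied by $2\sigma$.

We show that \bb\ decay of a single nucleus is enough. The amplitude is a
function of the difference of the electron energies, and this function is
different for each neutrino mass. The phases can cancel the amplitude at one
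energy, but not over the whole spectrum. To our knowledge this consequence of
the energy dependence, and the bound which follows from it, have not been
obtained before.

In Section~\ref{s2} we collect the oscillation data that we need. In
Section~\ref{s3} we write the rate without the closure approximation and prove
that it cannot vanish. In Section~\ref{s4} we relate the mass dependence of the
NME to the \bbt\ amplitude, with an explicit bound on the remainder. In
Section~\ref{s5} we derive the lower bound on the rate, and in Section~\ref{s6}
we evaluate it for \Mo. Section~\ref{s7} contains our conclusions.

\section{Status of neutrino masses and mixing}
\label{s2}

Let $\Delta m^2_{j1}=m_j^2-m_1^2$. For the normal spectrum we use the results of
JUNO \cite{JUNO} and Daya Bay \cite{DB}:
\begin{align}
\Delta m^2_{21}&=(7.388\pm0.078)\times10^{-5}\,\text{eV}^2 ,
&\sin^2\vartheta_{12}&=0.3036\pm0.0064 ,
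\nonumber\\
\Delta m^2_{31}&=2.509^{+0.027}_{-0.025}\times10^{-3}\,\text{eV}^2 ,
&\sin^22\vartheta_{13}&=0.0851\pm0.0024 .
\label{osc}
\end{align}
The central values give $|U_{e1}|^2=0.68125$, $|U_{e2}|^2=0.29700$ and
$|U_{e3}|^2=0.02175$. The relative phases of $z_1,z_2,z_3$ are unknown.
Throughout, the three masses are taken below $1$~eV, as required by
$\beta$-decay data \cite{KATRIN}.

The effective mass can vanish only if $|z_1|,|z_2|,|z_3|$ are the sides of a
triangle. The two extreme cases are $|z_1|=|z_2|\mp|z_3|$. Solving them and
rounding outwards, one finds the cancellation region
\begin{equation}
2.27\ \text{meV}\le m_1\le6.25\ \text{meV} .
\label{funnel}
\end{equation}
For the inverted spectrum $|\mbb|>1.58\times10^{-2}$~eV at $3\sigma$
\cite{PP26}.

\section{Theory of \bb\ decay without closure}
\label{s3}

\subsection{Decay rate}
\label{s31}

We work under the following assumptions.
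\begin{itemize}
\item The decay is generated at second order by the charged-current
interaction of the Standard Model, with $\nu_{eL}=\sum_iU_{ei}\nu_{iL}$ and any
finite number of Majorana fields $\nu_i$.
\item The transition is $0^+\to0^+$, the electrons are emitted in the $S$ state
(long-wave approximation), and nuclear recoil is neglected.
\item Single $\beta$ decay of the initial nucleus is energetically forbidden.
\end{itemize}
Unlike in the usual derivation \cite{DKT,BG}, we keep the neutrino masses in the
neutrino energies and we do not use closure.

Let $M_I$ and $M_F$ be the masses of the initial and final nuclei, $E_n$ the
levels of the intermediate nucleus, $p^0_{1,2}$ the electron energies and
$Q=M_I-M_F-2m_e$. We define
\begin{equation}
\eps=\frac{p_1^0-p_2^0}{2},
\qquad
\Delta_n=E_n-\frac{M_I+M_F}{2} .
\end{equation}
Then $E_n+p^0_{1,2}-M_I=\Delta_n\pm\eps$, and the third assumption means that
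$|\eps|\le Q/2<\Delta_n$. The second-order matrix element derived in Section~4 of
Ref.~\cite{BG} becomes
\begin{align}
\langle f|S^{(2)}|i\rangle\propto{}&
\bar u(p_1)\gamma_\alpha\gamma_\beta(1+\gamma_5)C\bar u^T(p_2)
\nonumber\\
&\times\sum_iz_i\int\frac{d^3q}{\omega_i}\sum_n
\left[
\frac{J^\alpha_{Fn}(\vec q)\,J^\beta_{nI}(-\vec q)}{\omega_i+\Delta_n-\eps}
+\frac{J^\beta_{Fn}(-\vec q)\,J^\alpha_{nI}(\vec q)}{\omega_i+\Delta_n+\eps}
\right],
\label{S}
\end{align}
where $\omega_i=\sqrt{q^2+m_i^2}$ and $J^\alpha(\vec q)$ is the Fourier transform
of the hadronic current. After summing over the states of each level and
averaging over the direction of $\vec q$, both numerators become the same
rotationally invariant tensor. Such a tensor is diagonal, so
$\gamma_\alpha\gamma_\beta$ can be replaced by $g_{\alpha\beta}$. The nuclear
structure therefore enters only through
\begin{equation}
B_n(q)=-\int\frac{d\Omega_q}{4\pi}\sum_{\text{states of level }n}
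g_{\alpha\beta}\,J^\alpha_{Fn}(\vec q)\,J^\beta_{nI}(-\vec q) ,
\end{equation}
and Eq.~(\ref{S}) is the standard electron bilinear multiplied by
\begin{align}
\cA(\eps)&=\sum_iz_i\,\cM(m_i,\eps) ,
\label{A}\\
\cM(m,\eps)&=\frac R\pi\sum_n\sum_\pm\int_0^\infty
\frac{q^2\,B_n(q)\,dq}{\omega\,(\omega+\Delta_n\pm\eps)} ,
\qquad\omega=\sqrt{q^2+m^2} .
\label{M}
\end{align}
Here $R=1.2A^{1/3}$~fm. The normalization is such that for $m=\eps=0$, with all
$\Delta_n$ replaced by a common value, $\cM$ is the NME
$M^{0\nu}=g_A^2M^{0\nu}_{GT}-M^{0\nu}_F$ of Ref.~\cite{BG}.

Let $w(\eps)\propto\prod_{k=1,2}p_k^0|\vec p_k|F(p_k^0,Z+2)$ be the phase-space
distribution on $|\eps|\le Q/2$, with unit integral, where $F$ is the Fermi
function. We write
\begin{equation}
\langle f,g\rangle=\int w f^*g\,d\eps ,\qquad
\|f\|^2=\langle f,f\rangle ,\qquad
\sigma(f)=\min_{c\in\mathbb C}\|f-c\| .
\end{equation}
Thus $\sigma(f)$ is the standard deviation of $f$ over the electron spectrum.
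Integrating the squared matrix element over phase space, we obtain in place of
Eq.~(\ref{std})
\begin{equation}
(\Th)^{-1}=G^{0\nu}\,\|\cA\|^2 .
\label{rate}
\end{equation}

We use three properties of the functions $B_n$. They hold, for example, in any
finite harmonic-oscillator model space.
\begin{enumerate}
\item Each $B_n(q)$ is real (by time-reversal invariance), even, and analytic
on the real axis.
\item The lowest level with $B_n\not\equiv0$, which we label $n=1$, is isolated.
\item The expression (\ref{M}) converges absolutely, and so do the sums
\begin{equation}
\gamma=\sum_n\frac{\sup_q|B_n(q)|}{\Delta_n} ,\qquad
\beta=\sum_n\frac{b_n}{\Delta_n} ,\qquad
b_n=\sup_q\frac{|B_n(q)-B_n(0)|}{q^2} .
\label{gb}
\end{equation}
\end{enumerate}

\subsection{Absence of a complete cancellation}
\label{s32}

For each positive value $\mu$ taken by the masses, let
\begin{equation}
Z(\mu)=\sum_{i:\,m_i=\mu}z_i .
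\end{equation}
The propagator $\langle0|T(\nu_{eL}\nu_{eL}^T)|0\rangle$ is proportional to
$\sum_\mu Z(\mu)/(p^2-\mu^2)$, so it vanishes identically if and only if all the
$Z(\mu)$ vanish. This is the case for Dirac neutrinos, each of which is a
degenerate pair of Majorana fields with opposite values of $U_{ei}^2$.

We also allow a short-range amplitude $\cA_{\rm sr}(\eps)$, which is an arbitrary
polynomial in $\eps$. It represents contact operators with the same electron
bilinear, such as those generated by heavy neutrinos or by hard neutrino
exchange \cite{contact}.

Let us change the integration variable in Eq.~(\ref{M}) to $E=\omega+\Delta_n$.
Since $q^2dq/\omega=q\,dE$, we have
\begin{align}
\cA(\eps)&=\int dE\,\rho(E)\left[\frac1{E-\eps}+\frac1{E+\eps}\right],
\label{disp}\\
\rho(E)&=\frac R\pi\sum_\mu Z(\mu)\sum_n\theta(E-\Delta_n-\mu)\,
\Big[qB_n(q)\Big]_{q=\sqrt{(E-\Delta_n)^2-\mu^2}} .
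\label{rho}
\end{align}
Suppose that some $Z(\mu)$ is not zero, and let $\mu_0$ be the smallest such
mass. By property 3, $\cA$ is analytic in the complex $\eps$ plane cut along the
real half-lines $|\eps|\ge E_0=\Delta_1+\mu_0$. This domain is connected and
contains the physical interval.

If the rate is zero, $\cA+\cA_{\rm sr}$ vanishes on the physical interval, and
hence in the whole cut plane. Its discontinuity across the right-hand cut is then
zero. A polynomial has no discontinuity, so the Stieltjes inversion formula gives
$\rho(E)=0$ for almost all $E$. On the other hand, by property 2 there is an
interval just above $E_0$ in which only one term of Eq.~(\ref{rho}) contributes:
\begin{equation}
\rho(E)=\frac R\pi\,Z(\mu_0)\,qB_1(q) .
\end{equation}
Therefore $B_1$ vanishes on an interval and, by property 1, identically. This
contradicts the definition of the level $n=1$. Since the reverse implication is
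evident from Eq.~(\ref{A}), we have proved the following statement.

\medskip\noindent
\emph{The rate of \bb\ decay is zero if and only if $\cA_{\rm sr}\equiv0$ and
$Z(\mu)=0$ for every neutrino mass $\mu$.}
\medskip

With three Majorana neutrinos, oscillation data show that the masses are distinct
and that all the $U_{ei}$ are nonzero. Hence the rate never vanishes. For
$\cA_{\rm sr}=0$ it is a continuous function on the compact set of allowed
masses and phases, so it has a positive minimum. We determine this minimum in
the following Sections.

\section{Nuclear matrix elements}
\label{s4}

\subsection{Dependence on the neutrino mass}

Differentiating Eq.~(\ref{M}) at $m>0$, we obtain
\begin{align}
\frac{\partial\cM}{\partial m^2}&=-\frac R\pi\,N(m,\eps) ,
\qquad
N(m,\eps)=\frac12\sum_n\sum_\pm\int_0^\infty dq\,q^2B_n(q)\,
\chi(\omega,\Delta_n\pm\eps) ,
\label{N}\\
\chi(\omega,D)&=\frac1{\omega^3}
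\left[\frac1{\omega+D}+\frac{\omega}{(\omega+D)^2}\right].
\end{align}
We write $N=N^{(0)}+r$, where $N^{(0)}$ contains $B_n(0)$ and $r$ contains
$B_n(q)-B_n(0)$. Since $q\chi=-\partial_q[\omega(\omega+D)]^{-1}$, an integration
by parts and the substitution $q=m\sinh t$ give
\begin{equation}
\int_0^\infty dq\,q^2\chi=\int_0^\infty\frac{dt}{m\cosh t+D}
=\frac{\arcosh(D/m)}{\sqrt{D^2-m^2}}
=\frac1D\ln\frac{2D}{m}\left[1+O\!\left(\frac{m^2}{D^2}\right)\right].
\label{log}
\end{equation}
This is the ultrasoft logarithm of Ref.~\cite{Dekens}. In our application
$m^2/D^2<10^{-10}$, and we drop the last correction. Then
\begin{equation}
N^{(0)}(m,\eps)=K(\eps)\ln\frac{2\Delta_1}{m}+H(\eps) ,
\label{N0}
\end{equation}
with
\begin{equation}
K(\eps)=\sum_n\frac{B_n(0)\,\Delta_n}{\Delta_n^2-\eps^2} ,
\qquad
H(\eps)=\frac12\sum_n\sum_\pm\frac{B_n(0)}{\Delta_n\pm\eps}
\ln\frac{\Delta_n\pm\eps}{\Delta_1} .
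\label{KH}
\end{equation}

At $q=0$ the current reduces to the Fermi and Gamow-Teller operators. The Fermi
contribution is negligible by isospin symmetry, and $B_n(0)$ is $g_A^2$ times the
product of the Gamow-Teller matrix elements through the level $n$. Hence
$K(\eps)$ is the nuclear amplitude of \bbt\ decay, in which $\eps$ is half the
energy difference of the two electron-antineutrino pairs \cite{SDSF}. The \bbt\
half-life and spectral shape measure $|K(0)|$ and the coefficients of
\begin{equation}
K(\eps)=K(0)\left[1+\xi_{31}\frac{\eps^2}{(2m_e)^2}
+\xi_{51}\frac{\eps^4}{(2m_e)^4}+\dots\right].
\end{equation}
Any quenching of $g_A$ is included in the measured values.

\subsection{Dependence on the electron energies}

We need to bound the variation of $r$ and $\cM$ over the spectrum. For a smooth
function $f$,
\begin{equation}
\sum_\pm f(\Delta\pm\eps)-2f(\Delta)
=\int_{-|\eps|}^{|\eps|}(|\eps|-|t|)\,f''(\Delta+t)\,dt .
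\label{second}
\end{equation}
If $f''(D)=1/D$, this equals $\Delta\,\varphi(\eps/\Delta)$, where
\begin{equation}
\varphi(x)=(1+x)\ln(1+x)+(1-x)\ln(1-x)\le2\ln2\;x^2
\qquad(|x|\le1) .
\label{phi}
\end{equation}
The inequality holds because $\varphi(x)/x^2$ has a power series in $x^2$ with
positive coefficients, and so is largest at $|x|=1$. From $\omega\ge q$ we have
\begin{align}
\int_0^\infty dq\,q^4\,\frac{\partial^2\chi}{\partial D^2}
&\le\int_0^\infty dq\left[\frac{2q}{(q+D)^3}+\frac{6q^2}{(q+D)^4}\right]=\frac3D ,
\\
\int_0^\infty dq\,\frac{q^2}{\omega}\,
\frac{\partial^2}{\partial D^2}\frac1{\omega+D}
&\le\int_0^\infty\frac{2q\,dq}{(q+D)^3}=\frac1D ,
\end{align}
and all the integrands are positive. Using Eqs.~(\ref{gb}), (\ref{second}) and
(\ref{phi}), we find for every $m$
\begin{align}
|r(m,\eps)-r(m,0)|&\le3\ln2\;\beta\,\eps^2 ,
\label{rb}\\
|\cM(m,\eps)-\cM(m,0)|&\le2\ln2\;\frac R\pi\,\gamma\,\eps^2 .
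\label{Mb}
\end{align}
Thus the NME itself is nearly constant, because $QR\ll1$. Its derivative with
respect to $m^2$, on the contrary, varies over the spectrum as strongly as the
\bbt\ amplitude. The contact term of Ref.~\cite{contact} adds to $\cM$ a function
of $m$ alone, and does not affect these two bounds.

\section{Lower bound on the decay rate}
\label{s5}

We now consider three neutrinos, and we set $\cA_{\rm sr}=0$ until
Subsection~\ref{s53}. Let $\cM_i(\eps)=\cM(m_i,\eps)$, and let $N_j(\eps)$ be the
average of $N(m,\eps)$ over $m^2$ between $m_1^2$ and $m_j^2$. By Eq.~(\ref{N}),
$\cM_j-\cM_1=-(R/\pi)\Delta m^2_{j1}N_j$. Hence, without any expansion,
\begin{equation}
\cA=\mbb\,\cM_1-\frac R\pi\,\cC ,
\qquad
\cC=z_2\Delta m^2_{21}N_2+z_3\Delta m^2_{31}N_3 .
\label{dec}
\end{equation}

\subsection{Normal mass spectrum}
\label{s51}

Let $P$ be the projector on the functions orthogonal to $\cM_1$, and let
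\begin{equation}
a_j=|U_{ej}|^2m_j\,\Delta m^2_{j1} ,\qquad \cC_\pm=a_3N_3\pm a_2N_2 .
\end{equation}
The projector removes the term with $\mbb$ from Eq.~(\ref{dec}), so that
$\|\cA\|\ge\|P\cA\|=(R/\pi)\|P\cC\|$. The functions $PN_j$ are real. Therefore,
with $\phi=\arg(z_2/z_3)$,
\begin{equation}
\|P\cC\|^2=a_3^2\|PN_3\|^2+a_2^2\|PN_2\|^2
+2a_2a_3\cos\phi\,\langle PN_2,PN_3\rangle .
\end{equation}
This is linear in $\cos\phi$ and takes its minimum at $\cos\phi=\pm1$. We conclude
that \emph{for every value of $m_1$ and of the Majorana phases}
\begin{equation}
\boxed{\;(\Th)^{-1}\ \ge\ G^{0\nu}\,\frac{R^2}{\pi^2}\,\min_\pm\|P\cC_\pm\|^2\;}
\label{main}
\end{equation}

Let us show that the value corresponding to the lower sign is attained. We choose
the CP-conserving phases $z_1,z_3>0$ and $z_2<0$, for which $\cC=\cC_-$. The
equality $\|\cA\|=\|P\cA\|$ holds if $\langle\cM_1,\cA\rangle=0$, that is if
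\begin{equation}
|z_1|-\kappa_2|z_2|+\kappa_3|z_3|=0 ,
\qquad
\kappa_j=1-\frac R\pi\,\Delta m^2_{j1}\,
\frac{\langle\cM_1,N_j\rangle}{\|\cM_1\|^2} .
\label{edge}
\end{equation}
The $\kappa_j$ are real and, for an NME of order one or larger, differ from unity
by about $10^{-16}$ or less. The left-hand side of Eq.~(\ref{edge}) is continuous
in $m_1$ and changes sign at the lower edge of the region (\ref{funnel}). At its
zero,
\begin{equation}
(\Th)^{-1}=G^{0\nu}\,\frac{R^2}{\pi^2}\,\|P\cC_-\|^2 .
\label{attained}
\end{equation}
If the dependence on $\eps$ is neglected, then $PN_j=0$ and Eq.~(\ref{attained})
gives an infinite half-life. This confirms that the cubic terms alone only
displace the zero.

It remains to express $\|P\cC_\pm\|$ through the \bbt\ amplitude. We have
$\sigma(f)=\|P_0f\|$, where $P_0$ projects on the functions orthogonal to the
constants. The norm of $P-P_0$ is the sine of the angle between $\cM_1$ and the
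constant function, which we call $\zeta$. By Eq.~(\ref{Mb}),
\begin{equation}
\zeta=\frac{\sigma(\cM_1)}{\|\cM_1\|}
\le2\ln2\,\frac R\pi\,\frac{\gamma\,\|\eps^2\|}{\|\cM_1\|} .
\label{zeta}
\end{equation}
Averaging Eq.~(\ref{N0}) over $m^2$, we find that the contribution of $N^{(0)}$ to
$\cC_\pm$ is
\begin{align}
\cC^{(0)}_\pm&=(a_3L_3\pm a_2L_2)\,K+(a_3\pm a_2)\,H ,
\label{C0}\\
L_j&=\ln\frac{2\Delta_1}{m_j}+\frac12
-\frac{m_1^2}{\Delta m^2_{j1}}\ln\frac{m_j}{m_1} .
\end{align}
Since $\sigma$ obeys the triangle inequality and vanishes on constants,
Eq.~(\ref{rb}) gives
\begin{equation}
\Big|\,\|P\cC_\pm\|-\sigma(\cC^{(0)}_\pm)\Big|
\le\zeta\,\|\cC_\pm\|+3\ln2\;\beta\,(a_2+a_3)\,\|\eps^2\| .
\label{err}
\end{equation}

The logarithms $L_j$ are about $20$. If we keep only the leading logarithm and
neglect the right-hand side of Eq.~(\ref{err}), the bound (\ref{main}) takes the
simple form
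\begin{equation}
(\Th)^{-1}\gtrsim G^{0\nu}\,\frac{R^2}{\pi^2}\,(a_3L_3-a_2L_2)^2\,\sigma^2(K) .
\label{LL}
\end{equation}
The NME $M^{0\nu}$ has dropped out, together with its large theoretical
uncertainty. In the cancellation region $a_3L_3$ is more than ten times larger
than $a_2L_2$ (see Tab.~\ref{tab}). Therefore the bound survives any variation of
the parameters (\ref{osc}) within their errors. It does not depend on
$\vartheta_{23}$ or on the Dirac phase.

\subsection{Spectra outside the cancellation region}
\label{s52}

For both orderings, Eq.~(\ref{dec}) implies
\begin{equation}
\|\cA\|\ge|\mbb|\,\|\cM_1\|-\frac R\pi\,\|\cC\| .
\label{out}
\end{equation}
For masses below $1$~eV we have
$\sum_j|z_j\Delta m^2_{j1}|<10^{-4}\,\text{eV}^3$. For \Mo, with the values of
Section~\ref{s6}, $\|N_j\|\sim10^{-5}\,\text{eV}^{-1}$ and the last term of
Eq.~(\ref{out}) is at most of order $10^{-17}$~eV. Hence Eq.~(\ref{std}) gives the
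correct scale of the rate whenever $|\mbb|>10^{-15}$~eV, and that rate is far
above the bound (\ref{main}). This covers the inverted and quasi-degenerate
spectra, and the normal spectrum outside the interval (\ref{funnel}). The longest
half-life must be sought inside that interval.

\subsection{Contributions of heavy particles}
\label{s53}

Heavy particles can cancel the light-neutrino amplitude even for an inverted
spectrum \cite{BG}. It is known that such a cancellation depends on the nucleus
\cite{PMW,AIT}. By the result of Subsection~\ref{s32}, it cannot be complete even
in one nucleus. If $\cA_{\rm sr}$ is an arbitrary constant, as for the leading
contact operator, Eq.~(\ref{dec}) gives
\begin{equation}
\min_{\cA_{\rm sr}}\|\cA+\cA_{\rm sr}\|=\sigma(\cA)
\ge|\mbb|\,\sigma(\cM_1)-\frac R\pi\,\sigma(\cC) .
\label{heavy}
\end{equation}
Thus, outside the cancellation region, the largest possible suppression of the
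rate is a factor $\zeta^2$. Inside that region a sizeable $\cA_{\rm sr}$ can lower
the bound (\ref{main}), though not to zero. Seesaw neutrinos with masses
$\Lambda\sim10^{15}$~GeV give
$|\cA_{\rm sr}|\sim m_3(100\,\text{MeV}/\Lambda)^2<10^{-33}$~eV, which is
negligible.

\section{The \bb\ decay of \Mo}
\label{s6}

The bound is strongest when $K(\eps)$ is large and varies rapidly. Both
conditions are met by \Mo. Its \bbt\ decay is dominated by the $1^+$ ground state
of ${}^{100}\mathrm{Tc}$ \cite{SDS,NEMO}, which lies only $0.1721$~MeV above the
\Mo\ atom \cite{ENSDF}. In this Section we assume this single-state dominance,
i.e.\ we keep only $n=1$ in Eq.~(\ref{KH}). The inputs are
\begin{align}
Q&=3.0344\ \text{MeV},
&\Delta_1&=Q/2+0.1721\ \text{MeV}=1.6893\ \text{MeV},
\nonumber\\
R/\pi&=8.985\times10^{-3}\ \text{MeV}^{-1},
&G^{0\nu}&=6.097\times10^{-26}\ \text{y}^{-1}\,\text{eV}^{-2},
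\end{align}
with $G^{0\nu}$ from Refs.~\cite{KI,BG}. Under the same assumption the measured
\bbt\ half-life gives $m_e|K(0)|=0.185\pm0.002$ \cite{Barabash}, i.e.\
$|K(0)|=0.362\ \text{MeV}^{-1}$.

Let $x=|\eps|/\Delta_1$, which ranges from $0$ to $X=0.8981$. Then $K=K(0)\,k$ and
$H=K(0)\,h$, with
\begin{equation}
k(x)=\frac1{1-x^2} ,\qquad
h(x)=\frac12\left[\frac{\ln(1+x)}{1+x}+\frac{\ln(1-x)}{1-x}\right].
\end{equation}
Regarding $h$ as a function of $k$, we find
\begin{equation}
\lambda(x)\equiv-\frac{dh}{dk}
=1-\ln(1-x)+\frac{(1-x)^2}{2}\,\frac{\artanh x}{x} .
\end{equation}
The function $\artanh(x)/x$ is increasing and is at most $1/(1-x^2)$. Hence
$\lambda'\ge1/(1-x)-1/(1+x)\ge0$, and $1.5=\lambda(0)\le\lambda\le\lambda(X)<3.3$.
By Eq.~(\ref{C0}), the slope of $\cC^{(0)}_\pm$ as a function of $k$ is
$K(0)\,S_\pm(\lambda)$, where
\begin{equation}
S_\pm(\lambda)=a_3(L_3-\lambda)\pm a_2(L_2-\lambda) .
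\end{equation}
In the cancellation region $S_\pm$ are positive and decreasing in $\lambda$, and
$S_+>S_-$. From the identity
$\sigma^2(f)=\frac12\iint w(\eps)w(\eps')|f(\eps)-f(\eps')|^2d\eps\,d\eps'$
it follows that
\begin{equation}
S_\pm(3.3)\le\frac{\sigma(\cC_\pm^{(0)})}{|K(0)|\,\sigma(k)}\le S_\pm(1.5) .
\label{slope}
\end{equation}

For the shape of the spectrum we use the Primakoff-Rosen approximation \cite{PR},
$w\propto(p_1^0p_2^0)^2\propto(u^2-x^2)^2$, with
$u=(Q/2+m_e)/\Delta_1=1.2006$. Let $d=u^2-1=0.4415$ and $t=\artanh X=1.4624$. The
integrals $I_p=\int_0^X(u^2-x^2)^2k^p\,dx$ are
\begin{align}
I_0&=u^4X-\tfrac23u^2X^3+\tfrac15X^5=1.287 ,
\nonumber\\
I_1&=(1+2d)X-\tfrac13X^3+d^2t=1.735 ,
\\
I_2&=X+2d\,t+\tfrac12d^2\left[\frac{X}{1-X^2}+t\right]=2.784 .
\nonumber
\end{align}
Therefore
\begin{equation}
\sigma(k)=\sqrt{I_2/I_0-(I_1/I_0)^2}=0.589 ,
\qquad
\frac R\pi\,|K(0)|\,\sigma(k)=1.916\times10^{-15}\ \text{eV}^{-2} .
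\label{sk}
\end{equation}
The corresponding polynomial integrals give $\sigma(x^2)=0.195$ and
$\|\eps^2\|=0.76\ \text{MeV}^2$.

\begin{table}[t]
\caption{\label{tab}
Values of $a_j$ and $L_j$ for \Mo\ at the ends of the interval (\ref{funnel}). The
$a_j$ increase and the $L_j$ decrease with $m_1$.}
\centering
\begin{tabular}{ccccc}
$m_1$ [meV]&$a_2$ [$10^{-7}\,\text{eV}^3$]&$a_3$ [$10^{-6}\,\text{eV}^3$]&$L_2$&$L_3$\\
\hline
2.27&1.951&2.736&20.16&18.52\\
6.25&2.332&2.755&19.80&18.49\\
\hline
\end{tabular}
\end{table}

Taking the least favorable value of each quantity in Tab.~\ref{tab}, we have
$S_-(3.3)>3.75\times10^{-5}\,\text{eV}^3$ in the whole cancellation region. At its
lower edge, where Eq.~(\ref{attained}) holds,
$S_-(1.5)<4.30\times10^{-5}\,\text{eV}^3$. From Eqs.~(\ref{slope}) and (\ref{sk}),
up to the remainder (\ref{err}), the minimum of $\|\cA\|$ over all masses and
phases lies between $7.18\times10^{-20}$~eV and $8.24\times10^{-20}$~eV. The
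longest possible half-life is then
\begin{equation}
\max\,\Th(\Mo)=(2.4-3.2)\times10^{63}\ \text{y} .
\label{num}
\end{equation}

The width of this interval comes only from the inequalities used above. The other
uncertainties can be estimated, but not rigorously bounded, as follows.

\begin{description}
\item[The remainder in Eq.~(\ref{err}).]
Relative to $\sigma(\cC_-^{(0)})$, its two terms are about $3\zeta$ and
$0.6\,\beta\,\text{MeV}^3$. Let us take $\gamma\lesssim10\ \text{MeV}^{-1}$, almost
thirty times $|K(0)|$, together with $\beta\sim R^2\gamma$ and $\|\cM_1\|\gtrsim4$
\cite{BG}. Then Eq.~(\ref{zeta}) gives $\zeta\lesssim0.024$, and the remainder is
about $10\%$ at most.

\item[Higher intermediate levels.]
Up to a slowly varying logarithm, a level $n$ enters the variation of $K$ and $H$
with a weight $B_n(0)/\Delta_n^3$ or smaller. The sum of these weights is
$K(0)\xi_{31}/4m_e^2$. CUPID-Mo measured $\xi_{31}=0.45\pm0.03\pm0.05$
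\cite{CUPID}, to be compared with the single-state value
$4m_e^2/\Delta_1^2=0.37$. This suggests a correction of about $20\%$ in the
amplitude, in the direction of a shorter half-life.

\item[Phase space and oscillation parameters.]
The point-charge Fermi function differs from the Primakoff-Rosen form by a factor
between $1$ and $(1-e^{-2\pi\alpha(Z+2)})^{-1}=1.15$ for each electron. This
changes $\sigma^2(k)$ by less than a factor $1.33$. The errors in Eq.~(\ref{osc})
change the half-life by about $7\%$.

\item[Higher partial waves and radiative corrections.]
These are much larger than the cubic terms at generic phases, but they cannot
compete with them at the minimum. For massless neutrinos the three lepton flavors
are separately conserved. Any amplitude linear in the neutrino mass matrix is
therefore proportional to its $ee$ element, $\mbb$. Such terms only modify the
vector $\cM_1$, now in the space of all final states, and $P$ removes it entirely.
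What remains are relative corrections to $\cC$ and to the direction of $\cM_1$.
\end{description}
Altogether we expect Eq.~(\ref{num}) to be accurate to about a factor of two.

Finally, let us consider Eq.~(\ref{heavy}). With $B_1(q)\simeq B_1(0)$, the level
$n=1$ contributes $(R/\pi)K(0)\Delta_1^2\,\varphi(x)$ to
$\cM(0,\eps)-\cM(0,0)$. Since $d\varphi/d(x^2)\ge1$, we have
$\sigma(\varphi)\ge\sigma(x^2)$, which gives $\sigma(\cM_1)\sim2\times10^{-3}$. For
an inverted spectrum, a constant short-range amplitude can then lengthen the
half-life of \Mo\ at most to about $10^{34}$~y. This last figure is only an
order-of-magnitude estimate, because here the higher levels are suppressed only by
$1/\Delta_n$ and the corrections to the long-wave approximation are not
negligible.

\section{Conclusions}
\label{s7}

The standard formula for the rate of \bb\ decay has a zero for a normal neutrino
mass spectrum. We have shown that this zero is produced by neglecting the joint
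dependence of the amplitude on the neutrino masses and on the electron energies.

Under the assumptions of Subsection~\ref{s31} we proved two results. First, for
any number of neutrinos, neither the Majorana phases nor short-range contributions
can make the rate vanish, unless the lepton-number-violating propagator of $\nu_e$
is identically zero (Subsection~\ref{s32}). Second, for three light neutrinos the
rate obeys the bound (\ref{main}) for all phases, and takes the value
(\ref{attained}) at the lower edge of the cancellation region. Up to the remainder
(\ref{err}), the bound is determined by the oscillation parameters and by the
matrix elements of \bbt\ decay.

With the additional assumption of single-state dominance, the half-life of \Mo\
cannot exceed about $3\times10^{63}$~y. No experiment can approach this value, and
the predictions for the planned searches are unchanged. The result is one of
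principle, like the minute Majorana mass generated by the black-box diagram. That
diagram shows that \bb\ decay implies a Majorana mass. Conversely, if the three
known neutrinos are Majorana particles, \bb\ decay must occur, and if their
exchange is its only source, it has a calculable minimum rate.

\begin{thebibliography}{99}
\bibitem{SV} J. Schechter and J.W.F. Valle, Phys. Rev. D \textbf{25}, 2951 (1982).
\bibitem{DLM} M. Duerr, M. Lindner and A. Merle, JHEP \textbf{06}, 091 (2011),
arXiv:1105.0901.
\bibitem{BG} S.M. Bilenky and C. Giunti, Int. J. Mod. Phys. A \textbf{30}, 1530001
(2015), arXiv:1411.4791.
\bibitem{Vissani} F. Vissani, JHEP \textbf{06}, 022 (1999).
\bibitem{Xing} Z.-z. Xing, Phys. Rev. D \textbf{68}, 053002 (2003),
arXiv:hep-ph/0305195.
\bibitem{Ge} S.-F. Ge, C.-F. Kong, M. Lindner and J.P. Pinheiro, arXiv:2511.15391.
\bibitem{PP26} J.T. Penedo and S.T. Petcov, arXiv:2603.06787.
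\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.
\bibitem{HKS} M. Hirsch, S. Kovalenko and I. Schmidt, Phys. Lett. B \textbf{642},
106 (2006).
\bibitem{PP08} S. Pascoli and S.T. Petcov, Phys. Rev. D \textbf{77}, 113003 (2008),
arXiv:0711.4993.
\bibitem{Dekens} W. Dekens, J. de Vries, E. Mereghetti, J. Men\'endez, P. Soriano
and G. Zhou, arXiv:2303.04168.
\bibitem{CDMW} V. Cirigliano, W. Dekens, E. Mereghetti and A. Walker-Loud,
Phys. Rev. C \textbf{97}, 065501 (2018), arXiv:1710.01729.
\bibitem{Dery} A. Dery, S. Gori, Y. Grossman and Z. Ligeti, arXiv:2406.18647.
\bibitem{DB} Daya Bay Collaboration, Phys. Rev. Lett. \textbf{130}, 161802 (2023).
\bibitem{KATRIN} KATRIN Collaboration, arXiv:2406.13516.
\bibitem{DKT} M. Doi, T. Kotani and E. Takasugi, Prog. Theor. Phys. Suppl.
\textbf{83}, 1 (1985).
\bibitem{contact} V. Cirigliano et al., Phys. Rev. Lett. \textbf{120}, 202001
(2018), arXiv:1802.10097.
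\bibitem{SDSF} F. \v{S}imkovic, R. Dvornick\'y, D. \v{S}tef\'anik and A. Faessler,
Phys. Rev. C \textbf{97}, 034315 (2018), arXiv:1804.04227.
\bibitem{PMW} S. Pascoli, M. Mitra and S. Wong, Phys. Rev. D \textbf{90}, 093005
(2014).
\bibitem{AIT} T. Asaka, H. Ishida and K. Tanaka, arXiv:2012.13186.
\bibitem{SDS} F. \v{S}imkovic, P. Domin and S.V. Semenov, J. Phys. G \textbf{27},
2233 (2001), arXiv:nucl-th/0006084.
\bibitem{NEMO} NEMO-3 Collaboration, arXiv:1903.08084.
\bibitem{ENSDF} B. Singh and J. Chen, Nucl. Data Sheets \textbf{172}, 1 (2021).
\bibitem{KI} J. Kotila and F. Iachello, Phys. Rev. C \textbf{85}, 034316 (2012),
arXiv:1209.5722.
\bibitem{Barabash} A. Barabash, Universe \textbf{6}, 159 (2020), arXiv:2009.14451.
\bibitem{PR} H. Primakoff and S.P. Rosen, Rep. Prog. Phys. \textbf{22}, 121 (1959).
\bibitem{CUPID} CUPID-Mo Collaboration, arXiv:2307.14086.
\end{thebibliography}

\end{document}
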